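\documentclass[12pt,english]{article}
\usepackage[round]{natbib}
\usepackage{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{array}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\KD}{K_{\mathbf{D}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Img}{\mathsf{Img}}
\newcommand{\Int}{\mathsf{int}}
\title{Distributed Knowledge and the Join of Revision Types:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crescenzi proved that when agents with unequal powers of introspection repeatedly pool and revise their knowledge, they end up with what the join of their revision types would infer from the initial knowledge in one step. We give a short, self-contained proof. Six of the seven revision types are shown to obey a single formula: each returns the interior operator of a lattice, or of an algebra, generated by an explicit family of events. Communication never leaves the lattice attached to the join, and some agent acquires all of it within two stages. The argument needs neither the duality with possibility relations nor a list of the incomparable pairs of types. It also shows that the initial knowledge need only be veridical.

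\bigskip
JEL CLASSIFICATION: C70, D82, D83
\end{abstract}

\section{Introduction}
\subsection{Background and motivating example}
Where does a conversation end if the participants hide nothing but reason differently? \citet{crescenzi} answers this question in a model of non-partitional knowledge. Each agent has one of seven revision types, which is her rule for drawing inferences from what she hears. Types are ordered by how much they infer. The main theorem of that paper states that the outcome of the conversation, called distributed knowledge, is obtained by applying the join of the agents' types to their initial knowledge. This is so even if nobody has that type.

A small example shows the mechanism on which our proof rests. There are four states, $1,2,3,4$, and two agents, Ann and Ben. Call an event self-evident to an agent if she knows it whenever it is true. Ann is positively introspective, so her self-evident events are closed under unions and intersections. Ben is fully introspective, so his are closed under complements as well. Suppose that, after a first exchange, their nontrivial self-evident events are
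\[
\text{Ann: } \{1\},\ \{1,2\}; \qquad\qquad \text{Ben: } \{1,2\},\ \{3,4\}.
\]
In the second exchange Ben acquires Ann's events and closes them under complements. He thereby acquires the whole algebra with atoms $\{1\}$, $\{2\}$, $\{3,4\}$. Nobody can go further, because every later inference produces only unions, intersections, and complements of events in this algebra.

\subsection{Research question, contribution, and results}
We ask whether the whole theorem can be proved as directly as this example. The only earlier proof we know of is the original one \citep[Appendix A.10]{crescenzi}.\footnote{Numbered references to that paper are to its revised version, which has seven revision types.} It establishes which axioms each revision operator creates or preserves, passes from knowledge operators to possibility relations, and represents revised knowledge by left traces, left $n$-ary traces, and their symmetric parts. It then follows the conversation in four cases: one in which the group has a greatest type, and one for each of the three incomparable pairs. Directly or indirectly, it draws on ten lemmas and a seven-part representation result.

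Our proof keeps track only of the events that a knowledge operator takes as \emph{values}. One elementary lemma gives one formula for the six introspective types (Proposition \ref{prop:formula}). The formula has two parameters, and the join is their coordinatewise maximum (Proposition \ref{prop:order}). The theorem then follows from the two observations made in the example: the conversation stays within a certain lattice of events, and somebody acquires that entire lattice.

We take the definitions from \citet{crescenzi}, but use no result from that paper or from any other. In particular, the order on types is determined here from its definition, non-comparabilities included. We also recover the stages at which distributed knowledge is reached, and we drop two of the three assumptions on initial knowledge.

\subsection{Paper structure}
Sections \ref{sec:model} and \ref{sec:operators} set up knowledge operators and revision operators. Section \ref{sec:revision} describes the types and their order, and Section \ref{sec:DK} states the theorem. Section \ref{sec:disc} covers earlier work. The proofs are collected in the Appendix.

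\section{Knowledge operators and lattices of events}\label{sec:model}
\subsection{Knowledge operators}
Let $\Omega$ be a non-empty finite set of states. Its subsets are events, and $\lnot A=\Omega\setminus A$. In this paper an \emph{operator} is a map $K:2^\Omega\to2^\Omega$ that is veridical, meaning that $K(A)\subseteq A$ for all $A$. We read $\omega\in K(A)$ as ``$A$ is known at $\omega$.'' The set of all operators is $\mathcal{K}^v$. Those which also satisfy $K(\Omega)=\Omega$ and $K(A\cap B)=K(A)\cap K(B)$ form the class $\mathcal{K}^1$. For instance, if $\omega\in P(\omega)\subseteq\Omega$ for each $\omega$, then $K(A)=\{\omega:P(\omega)\subseteq A\}$ defines a member of $\mathcal{K}^1$, said to be represented by the possibility relation $P$.

Unions of operators are taken pointwise, and $K\le K'$ means $K(A)\subseteq K'(A)$ for all $A$. The \emph{values} of $K$ are the members of $\Img(K)=\{K(A):A\subseteq\Omega\}$. We say that $K$ \emph{fixes} $A$ if $K(A)=A$, that is, if $A$ is self-evident. By veridicality, an event fixed by $K$ is fixed by every operator $K'\ge K$.

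\subsection{Lattices of events}
A \emph{lattice of events} is a family of events that contains $\emptyset$ and is closed under binary unions and intersections. An \emph{algebra} is a lattice closed under complements. For a non-empty family $\FF$, let $\lambda(\FF)$ be the smallest lattice and $\alpha(\FF)$ the smallest algebra containing $\FF$. Thus $\lambda(\FF)$ consists of the unions, possibly empty, of sets $B_1\cap\dots\cap B_m$ with $m\ge1$ and all $B_k\in\FF$. By De Morgan's laws, $\alpha(\FF)=\lambda(\FF\cup\lnot\FF)$, where $\lnot\FF=\{\lnot B:B\in\FF\}$.

The \emph{interior operator} $\Int_\LL$ of a lattice $\LL$ sends each event $A$ to the largest member of $\LL$ contained in $A$. It takes values in $\LL$ and fixes exactly the members of $\LL$. Since every operator satisfies $K(A)\subseteq A$,
\begin{equation}\label{eq:largest}
K \text{ takes values in } \LL \quad\Longrightarrow\quad K\le\Int_\LL .
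\end{equation}

\section{Revision operators}\label{sec:operators}
The model has three ways of revising an operator $K$. \emph{Positive introspection} and \emph{full introspection} give
\[
K^{+}(A)=\begin{cases}A&\text{if }A\in\Img(K),\\ K(A)&\text{otherwise,}\end{cases}
\qquad
K^{\pm}(A)=\begin{cases}A&\text{if }A\in\Img(K)\cup\lnot\Img(K),\\ K(A)&\text{otherwise.}\end{cases}
\]
The \emph{distributive closure} gives
\[
K^{\dd}(A)=\bigcup\bigl\{K(B_1)\cap\dots\cap K(B_m)\;:\;m\ge1,\ B_1\cap\dots\cap B_m\subseteq A\bigr\}.
\]
So, at any state, the events known under $K^\dd$ are the supersets of intersections of one or more events known under $K$. Superscripts are applied from left to right, as in $K^{+\dd}=(K^+)^\dd$.

\begin{lemma}\label{lem:basic}
Let $K$ be an operator.
\begin{itemize}
\item[(i)] $K^+$, $K^\pm$, and $K^\dd$ are operators, each of them is $\ge K$, and $K^{\dd\dd}=K^\dd$.
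\item[(ii)] If $K$ takes values in a lattice $\LL$, so do $K^+$ and $K^\dd$. So does $K^\pm$ if $\LL$ is an algebra.
\item[(iii)] If $K$ fixes every member of $\FF$ and takes values in $\lambda(\FF)$, then $K^\dd=\Int_{\lambda(\FF)}$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:basic}.
\end{proof}

\section{Knowledge revision}\label{sec:revision}
\subsection{Revision types}
A \emph{revision type} $\theta$ turns any profile $\KK=(K_1,\dots,K_n)$ of $n\ge1$ operators into one operator $\KK^\theta$. Table \ref{tab:types} defines the seven types of \citet{crescenzi}, with $U=\cup_iK_i$. We have arranged them by two coordinates. The row is the \emph{rank} $r(\theta)$. The column is $f(\theta)$, which equals $1$ for the \emph{fully introspective} types, those that use $\pm$, and $0$ for the others. The last column attaches a family of events to each positive rank.

\begin{table}[htb]
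\centering
\begin{tabular}{c|ll|ll|l}
$r$ & \multicolumn{2}{c|}{$f=0$} & \multicolumn{2}{c|}{$f=1$} & Generating family\\
\hline
$0$ & $(\dd)$: & $U^{\dd}$ & & & \\
$1$ & $(\dd{+}\dd)$: & $U^{\dd+\dd}$ & $(\dd{\pm}\dd)$: & $U^{\dd\pm\dd}$ & $\FF_1=\Img(U^\dd)$\\
$2$ & $(+\dd)$: & $U^{+\dd}$ & $(\pm\dd)$: & $U^{\pm\dd}$ & $\FF_2=\Img(U)$\\
$3$ & $(+\dd\mathrm{s})$: & $(\cup_iK_i^{+\dd})^\dd$ & $(\pm\dd\mathrm{s})$: & $(\cup_iK_i^{\pm\dd})^\dd$ & $\FF_3=\bigcup_i\Img(K_i)$
\end{tabular}
\caption{The seven types $\theta$ and the operators $\KK^\theta$.}
\label{tab:types}
\end{table}

Every entry is built from unions and revision operators. Parts (i) and (ii) of Lemma \ref{lem:basic} therefore give two facts.
\begin{itemize}
\item[(R1)] $K_i\le\KK^\theta$ for all $i$ and $\theta$.
\item[(R2)] If all the $K_i$ take values in a lattice $\LL$, then so does $\KK^\theta$, provided that $\LL$ is an algebra when $f(\theta)=1$.
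\end{itemize}

\subsection{Revision in terms of interior operators}
Given a profile $\KK$ and a type $\theta$ of rank $r\ge1$, put
\[
\LL_\theta=\begin{cases}\lambda(\FF_r)&\text{if }f(\theta)=0,\\ \alpha(\FF_r)&\text{if }f(\theta)=1.\end{cases}
\]
For any two types, write $\eta\sqsubseteq\theta$ if $r(\eta)\le r(\theta)$ and $f(\eta)\le f(\theta)$.

\begin{proposition}\label{prop:formula}
Let $\KK$ be a profile of operators and $\theta$ a type of positive rank. Then:
\begin{itemize}
\item[(i)] $\KK^\theta=\Int_{\LL_\theta}$;
\item[(ii)] $\KK^\eta$ takes values in $\LL_\theta$ for every $\eta\sqsubseteq\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix \ref{app:formula}.
\end{proof}

The rank thus decides which events an agent extracts from the profile, and $f$ decides whether she adds their complements. The two tasks are independent, which is why different agents can perform them.

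\subsection{The order on revision types}
The order of the model is defined by outcomes: $\eta\preceq\theta$ if $\KK^\eta\le\KK^\theta$ for every finite state space and every profile $\KK$ of $n\ge1$ operators in $\mathcal{K}^1$.

\begin{proposition}\label{prop:order}
We have $\eta\preceq\theta$ if and only if $\eta\sqsubseteq\theta$. Consequently, any types $\theta_1,\dots,\theta_N$ have a join $\bar\theta$ with respect to $\preceq$, and it is given by
\[
r(\bar\theta)=\max_i r(\theta_i),\qquad f(\bar\theta)=\max_i f(\theta_i).
\]
\end{proposition}
\begin{proof}
See Appendix \ref{app:order}.
\end{proof}

\subsection{Example}\label{sec:example}
Let $\Omega=\{1,2,3,4\}$, and let $K_1,K_2,K_3\in\mathcal{K}^1$ be represented by the relations in Table \ref{tab:example}.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c}
$\omega$ & $P_1(\omega)$ & $P_2(\omega)$ & $P_3(\omega)$\\
\hline
$1$ & $\{1,2\}$ & $\Omega$ & $\Omega$\\
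$2$ & $\{1,2,3\}$ & $\{1,2,4\}$ & $\{1,2\}$\\
$3,4$ & $\Omega$ & $\Omega$ & $\Omega$
\end{tabular}
\caption{Three relations that tell all seven types apart.}
\label{tab:example}
\end{table}

These operators reveal both coordinates of a type. As we verify in Appendix \ref{app:order}, for every $\theta$ and for $n=1,2,3$,
\begin{align}
(K_1,\dots,K_n)^\theta\text{ fixes }\{1\} &\iff r(\theta)\ge n,\label{eq:testr}\\
(K_1)^\theta\text{ fixes }\lnot\{1\} &\iff f(\theta)=1.\label{eq:testf}
\end{align}

\section{Distributed knowledge}\label{sec:DK}
Agents $i=1,\dots,N$ have types $\theta_i$ and initial operators $K_i$. At every stage they all announce their operators, and each agent applies her type to the announcements. Distributed knowledge $\KD$ collects whatever anybody ever knows:
\[
K_i^0=K_i,\qquad K_i^{t+1}=(K_1^t,\dots,K_N^t)^{\theta_i},\qquad \KD=\bigcup_{i=1}^N\bigcup_{t\ge0}K_i^t .
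\]

\begin{theorem*}
Let $K_1,\dots,K_N\in\mathcal{K}^v$, and let $\bar\theta$ be the join of $\theta_1,\dots,\theta_N$ with respect to $\preceq$. Then
\[
\KD=(K_1,\dots,K_N)^{\bar\theta}.
\]
If an agent $j$ has type $\bar\theta$, then $K_j^1=\KD$. If no agent does, the group has a fully introspective member, and $K_h^2=\KD$ for every such member $h$. In either case, all agents hold $\KD$ from the following stage on.
\end{theorem*}
\begin{proof}
See Appendix \ref{app:theorem}.
\end{proof}

The theorem of \citet{crescenzi} is the case $K_1,\dots,K_N\in\mathcal{K}^1$. Its corollary for partitional knowledge is also quickly recovered. An operator in $\mathcal{K}^1$ is partitional if it satisfies positive and negative introspection, that is, if it fixes its values and their complements.

\begin{corollary*}
If every $K_i$ is partitional, then $\KD=(\cup_iK_i)^\dd$, whatever the types.
\end{corollary*}
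\begin{proof}
The union $U$ fixes every member of $\FF_3\cup\lnot\FF_3$ and takes values in $\alpha(\FF_3)$. So $U^\dd=\Int_{\alpha(\FF_3)}$ by Lemma \ref{lem:basic}(iii). The least and the greatest type therefore agree on this profile, and $\bar\theta$ lies between them.
\end{proof}

\subsection{Example (continued)}
Give Ann the operator $K_1$ of Subsection \ref{sec:example} and the type $(+\dd)$. Give Ben the operator $K_2$ and the type $(\dd{\pm}\dd)$. For the profile $(K_1,K_2)$,
\[
\FF_1=\{\emptyset,\{1,2\},\Omega\},\qquad \FF_2=\{\emptyset,\{1\},\{1,2\},\Omega\}.
\]
After one stage, Ann fixes the members of $\lambda(\FF_2)$ and Ben those of $\alpha(\FF_1)$. This is the situation of the Introduction. Ann supplies rank $2$ and Ben supplies complements, so the join is $(\pm\dd)$ and $\KD=\Int_{\alpha(\FF_2)}$. The event $\{2\}$ is distributed knowledge at state $2$, although neither agent knows it after the first stage.

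\section{Discussion}\label{sec:disc}
\subsection{Related work}
The model, the order on types, the theorem for $\mathcal{K}^1$ with its timing, and the corollary are due to \citet{crescenzi}. That paper also derives the list of seven types from a behavioral assumption, for profiles in $\mathcal{K}^1$. We take the list as the definition of the types, as its theorem does. Several of our steps have antecedents there. Its Section 3 identifies the self-evident events of $K^+$ and $K^\pm$. Its Lemmas 9 and 10 contain a state-by-state form of the rank-2 case of our Proposition \ref{prop:formula}(i), and its Lemma 11 is the ``if'' half of our Proposition \ref{prop:order}. Each of its three incomparable cases ends by taking the symmetric part of a relation, which corresponds to our passage from a lattice to an algebra. What we add is the uniform treatment of the types by rank and the use of the invariant (R2), which removes the need to compute the intermediate operators.

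Treating knowledge as an interior operator is an old idea. It goes back to the topological reading of modal logic in \citet{mckinsey} and appears in economics in \citet{shin}. \citet{aumann} describes partitional knowledge by fields of events, and \citet{fukuda} relates an agent's logical and introspective abilities to the closure properties of her self-evident events. Our Lemma \ref{lem:basic}(iii) is essentially the textbook description of the interior in terms of a subbase. Pooling information by taking the topology generated by the agents' topologies is discussed by \citet{vanbenthem}, and \citet{baltag} show that group knowledge defined through this topology is realized by sharing evidence. The operator $\Int_{\lambda(\FF_3)}$ is an instance of that construction.

\subsection{Interior operators vs.\ possibility relations}
The proof does not use the relational representations of \citet[Proposition 2]{crescenzi}, but they can be read off from Proposition \ref{prop:formula}. Suppose each $K_i$ is represented by $P_i$. The description of $\dd$ in Section \ref{sec:operators} shows that $U^\dd$ is represented by $\cap_iP_i$. Since $\Omega\in\FF_r$, the operator $\Int_{\lambda(\FF_r)}$ is represented by $Q_r(\omega)=\bigcap\{B\in\FF_r:\omega\in B\}$. Substituting the three families, $\omega'\in Q_r(\omega)$ holds exactly when
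\begin{align*}
r=1:&\quad \cap_iP_i(\omega')\subseteq\cap_iP_i(\omega);\\
r=2:&\quad \text{each }P_i(\omega)\text{ contains some }P_j(\omega');\\
r=3:&\quad P_i(\omega')\subseteq P_i(\omega)\text{ for every }i.
\end{align*}
These are the left trace of the intersection, the left $n$-ary trace, and the intersection of the left traces. Adding complements to $\FF_r$ replaces $Q_r$ by its symmetric part.

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{lem:basic}}\label{app:basic}
(i) Both $K^+$ and $K^\pm$ send $A$ to $K(A)$ or to $A$. In the union defining $K^\dd(A)$, one term is $K(A)$, and every term satisfies $\cap_kK(B_k)\subseteq\cap_kB_k\subseteq A$. At each state, the events known under $K^\dd$ are already closed under intersections and supersets, so $K^{\dd\dd}=K^\dd$.

(ii) A value of $K^+$ is a value of $K$. A value of $K^\pm$ is a value of $K$ or the complement of one. A value of $K^\dd$ is a union of intersections of values of $K$.

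(iii) Part (ii) and \eqref{eq:largest} give $K^\dd\le\Int_{\lambda(\FF)}$. Conversely, if $\omega\in\Int_{\lambda(\FF)}(A)$, then $\omega\in B_1\cap\dots\cap B_m\subseteq A$ for some $B_1,\dots,B_m\in\FF$. Since $B_k=K(B_k)$, we get $\omega\in K^\dd(A)$. \qed

\subsection{Proof of Proposition \ref{prop:formula}}\label{app:formula}
(i) Let $r=r(\theta)$. If $f(\theta)=0$, let $*$ stand for $+$ and put $\mathcal{G}=\FF_r$. If $f(\theta)=1$, let $*$ stand for $\pm$ and put $\mathcal{G}=\FF_r\cup\lnot\FF_r$. Then $\LL_\theta=\lambda(\mathcal{G})$ and $\KK^\theta=J^\dd$, where
\[
J=(U^\dd)^*,\qquad J=U^*,\qquad J=\cup_iK_i^{*\dd}
\]
for $r=1,2,3$, respectively. By the definition of $*$, the operator $J$ fixes every member of $\mathcal{G}$; for $r=3$, use $K_i^*\le J$. The operators to which $*$ is applied take values in $\FF_r$, so $J$ takes values in $\LL_\theta$ by Lemma \ref{lem:basic}(ii). Lemma \ref{lem:basic}(iii) now gives $J^\dd=\Int_{\LL_\theta}$.

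(ii) Values of $U^\dd$ are unions of intersections of values of $U$, and values of $U$ are unions of values of the $K_i$. Hence
\begin{equation}\label{eq:chain}
\lambda(\FF_1)\subseteq\lambda(\FF_2)\subseteq\lambda(\FF_3),
\end{equation}
so $\LL_\theta$ contains $\FF_s$ for $1\le s\le r$. If $\eta=(\dd)$, the values of $\KK^\eta$ form $\FF_1$, and we are done. Otherwise $\LL_\theta$ is a lattice containing $\FF_{r(\eta)}$, and it is an algebra if $f(\eta)=1$. It therefore contains $\LL_\eta$, in which $\KK^\eta$ takes its values by (i). \qed

\subsection{Proof of Proposition \ref{prop:order}}\label{app:order}
Let $\eta\sqsubseteq\theta$. If $r(\theta)=0$, then $\eta=\theta$. Otherwise Proposition \ref{prop:formula} and \eqref{eq:largest} give $\KK^\eta\le\KK^\theta$ for every profile. So $\eta\preceq\theta$.

Conversely, if $\eta\preceq\theta$, then on profiles in $\mathcal{K}^1$ every event fixed by $\KK^\eta$ is fixed by $\KK^\theta$. Thus \eqref{eq:testr} and \eqref{eq:testf} imply $\eta\sqsubseteq\theta$. The formula for the join follows, because the seven pairs $(r,f)$ are closed under coordinatewise maxima. It remains to check the two equivalences.

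\emph{Proof of \eqref{eq:testr}.} Consider the profile $(K_1,\dots,K_n)$ and let $E=\{1,2\}$. We have $K_1(E)=\{1\}$ and $K_2(E)=\emptyset$. Also $K_1^\dd=K_1$, since the supersets of $P_1(\omega)$ are closed under intersections and supersets. So $\{1\}\in\FF_n$ for each $n$. By \eqref{eq:chain} and Proposition \ref{prop:formula}(i), the revised operator fixes $\{1\}$ if $r(\theta)\ge n$.

Now let $r(\theta)<n$. For $n=1$, the revised operator is $K_1$, which sends $\{1\}$ to $\emptyset$. For $n=2$ under $U^\dd$, and for $n=3$ under $U$, Table \ref{tab:example} shows that the same events are known at states $1$ and $2$, namely the supersets of $E$. So no member of $\FF_{n-1}$ separates these states, and $\{1\}\notin\alpha(\FF_{n-1})$. By Proposition \ref{prop:formula}(ii), the revised operator takes values in this algebra, so it does not fix $\{1\}$.

\emph{Proof of \eqref{eq:testf}.} If $f(\theta)=1$, then $\LL_\theta$ is an algebra containing $\{1\}$ by \eqref{eq:testr}, so it contains $\lnot\{1\}$. If $f(\theta)=0$, then by (R2) the values of $(K_1)^\theta$ stay in the lattice $\Img(K_1)=\{\emptyset,\{1\},\{1,2\},\Omega\}$, which omits $\lnot\{1\}$. \qed

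\subsection{Proof of the Theorem}\label{app:theorem}
Let $\KK$ be the initial profile; $U$, $\FF_r$, and $\LL_\theta$ refer to it. By (R1), $K_j^t\le K_i^{t+1}$ for all $i,j,t$. So stage $0$ can be omitted from $\KD$, and once one agent holds $\KD$, all agents hold it at every later stage.

If $\bar\theta=(\dd)$, all agents have this type, and $U^{\dd\dd}=U^\dd$ gives $K_i^t=U^\dd$ for all $t\ge1$. Assume from now on that $r=r(\bar\theta)\ge1$. Put $\LL=\LL_{\bar\theta}$, so that $\KK^{\bar\theta}=\Int_\LL$.

\emph{Nobody exceeds $\Int_\LL$.} By Proposition \ref{prop:order}, $\theta_i\sqsubseteq\bar\theta$ for all $i$. So every $K_i^1$ takes values in $\LL$ by Proposition \ref{prop:formula}(ii), and $\LL$ is an algebra if any agent is fully introspective. By (R2) and induction, every $K_i^t$ with $t\ge1$ takes values in $\LL$. Hence $\KD\le\Int_\LL$ by \eqref{eq:largest}.

\emph{Somebody reaches $\Int_\LL$.} If $\theta_j=\bar\theta$ for some $j$, then $K_j^1=\Int_\LL$. Otherwise, take an agent $j$ of rank $r$. Her type differs from $\bar\theta$, so $f(\bar\theta)=1$. Thus $\LL=\alpha(\FF_r)$ and the group has a fully introspective member; let $h$ be any such member. By Proposition \ref{prop:formula}(i), applied to the profile $(K_1^1,\dots,K_N^1)$, we have $K_h^2=\Int_{\mathcal{A}}$ for some algebra $\mathcal{A}$. Since $K_j^1$ fixes every member of $\FF_r$ and $K_j^1\le K_h^2$, this algebra contains $\FF_r$, and hence $\LL$. Therefore $\Int_\LL\le K_h^2\le\KD\le\Int_\LL$. \qed

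\end{document}
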